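\documentclass[oneside, 12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[a4paper, margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\operatorname{ind}}

\title{A short proof of the uniform Lefschetz fixed-point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Kato, Kishimoto and Tsutaya attached a class $\mathscr{L}(f)$ in uniformly finite homology to a uniformly continuous self-map $f$ of bounded displacement of a uniform simply-connected manifold of bounded geometry. They proved that it is the only obstruction to removing all fixed-points of $f$, including those at infinity, by a uniform homotopy. We give a short proof of their theorem. After simplicial approximation, only finitely many local extension problems occur up to isomorphism, so it is enough to solve each of them once and to copy the solution. The proof needs no new cohomology theory and no theory of uniform fiber bundles, and it applies to all uniformly simply-connected manifolds of bounded geometry.
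\end{abstract}

\maketitle


\section{Introduction}

\subsection{Converse of the Lefschetz theorem}

By a theorem of Fadell \cite{F}, a self-map of a simply-connected closed manifold can be deformed to a map without fixed-points exactly when its Lefschetz number is zero. On a noncompact manifold one can push fixed-points off to infinity, so the question is of interest only when the deformation is controlled. Weinberger \cite{W} studied such questions on manifolds of bounded geometry, in particular for vector fields and for maps close to the identity. Kato, Kishimoto and Tsutaya \cite{KKT} then obtained an analogue of Fadell's theorem for all uniformly continuous maps of bounded displacement. The purpose of this paper is to give a short and direct proof of it.

\subsection{Uniform Lefschetz fixed-point theorem}

Let $M$ be a connected complete Riemannian $n$-manifold of bounded geometry, so that its sectional curvature is bounded and its injectivity radius is positive. Put $I=[0,1]$, and write $d(f,g)=\sup_zd(f(z),g(z))$ for maps $f,g$ into $M$. A homotopy is \emph{uniform} if it is uniformly continuous. A map $f\colon M\to M$ is \emph{strongly fixed-point-free} if $\inf_xd(f(x),x)>0$.

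The manifold $M$ is \emph{uniform} if any point $x$ can be carried to any point $y$ by a homeomorphism $h_{x,y}$ of $M$, with the $h_{x,y}$ forming an equicontinuous family \cite[Definition 7.1]{KKT}. As in the proof of \cite[Lemma 7.5]{KKT}, this is taken to mean that the $h_{x,y}$ and their inverses share a modulus of continuity. The construction of the Lefschetz class in \cite{KKT} requires this reading (Remark \ref{reading}).

The \emph{uniform Lefschetz class} $\mathscr{L}(f)$ lies in the uniformly finite homology $H_0^\mathrm{uf}(M)$ of Block and Weinberger \cite{BW}. Concretely, one triangulates $M$, deforms $f$ away from the identity on the $(n-1)$-skeleton, and places at the barycenter of each $n$-simplex the fixed-point index on that simplex (Definition \ref{class} and Remark \ref{same class}).

\begin{theorem}[{Kato, Kishimoto and Tsutaya \cite[Theorem 1.2]{KKT}}]
  \label{KKT theorem}
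  Suppose that $M$ is uniform and simply-connected and that $n\ge 2$. A uniformly continuous map $f\colon M\to M$ with $d(f,1)<\infty$ is uniformly homotopic to a strongly fixed-point-free uniformly continuous map if and only if $\mathscr{L}(f)=0$.
\end{theorem}

Our proof uses only the following consequence of the hypotheses (Lemma \ref{uniform}), which is strictly weaker than they are (Example \ref{not uniform}). Let $B_r(x)$ denote the open ball in $M$.

\begin{definition}
  We say that $M$ is \emph{uniformly simply-connected} if for every $r>0$ there is $R\ge r$ such that, for all $x\in M$, every loop in $B_r(x)$ contracts in $B_R(x)$.
\end{definition}

\begin{theorem}[Proposition \ref{invariance} and Theorem \ref{main late}]
  \label{main}
  If $M$ is uniformly simply-connected and $n\ge 2$, then $\mathscr{L}(f)$ is well defined and the conclusion of Theorem \ref{KKT theorem} holds.
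\end{theorem}

\subsection{Method of proof}

Fixed-points are removed cell by cell, as in \cite{F}. The difficulty is to make infinitely many choices with one modulus of continuity and one lower bound for the displacement. The proof in \cite{KKT}, the only one we know of, constructs uniform bounded cohomology and proves excision and a cellular comparison theorem for it. It then establishes Poincar\'e duality by spectral sequences, and develops an obstruction theory for uniform relative fiber bundles from the Ascoli--Arzel\`a theorem.

We arrange instead that there are only finitely many choices to make. Call a map \emph{of finite type} if its barycentric coordinates, restricted to the cells of the domain, form a finite set of functions. For such a map the required estimates are automatic: it is uniformly continuous, its indices are bounded, and it is strongly fixed-point-free as soon as it has no fixed-point. Simplicial approximations are of finite type. The extension problem on a single cell can be solved in a ball whose radius is known in advance (Section \ref{local section}). Balls of that radius have finitely many combinatorial types, so finitely many solutions serve for all cells (Section \ref{finite section}). In place of Poincar\'e duality, we only have to join $n$-simplices by chains of adjacent ones (Section \ref{main section}).

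Apart from textbook topology, the only result we quote is the existence of a biLipschitz triangulation, which is also used in \cite{KKT}. No result of \cite{KKT} is used.

\subsection{Earlier work}

The outline of the argument is classical obstruction theory, applied to fixed-points as in \cite{F,KKT}. The device of passing to a simplicial approximation and then drawing all fillings from a finite list comes from Lipschitz homotopy theory. We take it from Chambers, Dotterrer, Manin and Weinberger \cite{CDMW}, who use it for maps into a finite complex; see also \cite{DG,FW}. What is added here is its adaptation to a noncompact target, where finiteness holds only up to local isomorphisms of the triangulation, together with the radius bound of Lemma \ref{local} that makes this possible. Lemma \ref{approximation} is the usual simplicial approximation theorem, uniform versions of which appear in \cite{CDMW} and \cite[Theorem A.5]{KKT}. Lemma \ref{flow} is an elementary simplicial form of a known duality \cite{AB,Wh}.


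\section{Fixed-points on a single cell}\label{local section}

In this section, we fix a triangulation, recall the fixed-point index, and solve the extension problem on one cell. Until Section \ref{uniform section}, we assume that $M$ is uniformly simply-connected and that $n\ge 2$. In particular $M$ is simply-connected, and we orient it.

\subsection{Triangulation}

A complete Riemannian manifold of bounded geometry is biLipschitz homeomorphic to a simplicial complex with boundedly many simplices at each vertex, equipped with the path metric in which all simplices are regular with unit edges \cite{BDG,B}. We identify $M$ with such a complex. After finitely many barycentric subdivisions, there is a number $\mu$, smaller than the injectivity radius, such that all simplices have diameter $<\mu$ in the Riemannian distance $d$. Simplices and cells are always closed. We write $M_k$ for the $k$-skeleton, $x_\sigma$ for the barycenter of a simplex $\sigma$, and $\lambda_v\colon M\to I$ for the barycentric coordinate of a vertex $v$. We use three standard facts.

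\begin{enumerate}
  \item[(T1)] For each $r$, the number of simplices meeting $B_r(x)$ is bounded independently of $x$.

  \item[(T2)] The metric $\rho(x,y)=\max_v|\lambda_v(x)-\lambda_v(y)|$ is uniformly equivalent to $d$.

  \item[(T3)] A map on $I^j\times M$ is uniformly continuous if its restrictions to the sets $I^j\times\sigma$ share a modulus of continuity.
\end{enumerate}

\noindent For (T2) and (T3), note that the $\lambda_v$ have a common Lipschitz constant, and that $d\le C\rho$ on every simplex for some constant $C$. Moreover, if $\rho(x,y)<\frac{1}{n+1}$, then the point with coordinates proportional to $\min(\lambda_v(x),\lambda_v(y))$ shares a simplex with $x$ and a simplex with $y$, and its $\rho$-distance from each is at most $(n+1)\rho(x,y)$.

\subsection{Fixed-point index}

Let $Z$ be a space with a reference map $p\colon Z\to M$. A map $F\colon Z\to M$ is \emph{free} on $A\subset Z$ if $F(z)\ne p(z)$ for all $z\in A$, and \emph{strongly free} on $A$ if $\inf_{z\in A}d(F(z),p(z))>0$. Let $\theta\in H^n(M\times M,M\times M-\Delta)$ be the Thom class of the diagonal, which restricts to the orientation class on each $x\times(M,M-x)$ \cite[\S 11]{MS}. If $D\subset Z$ is an oriented $n$-disc and $F$ is free on $\partial D$, we set
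\[
  \ind(F,D)=\langle(p,F)^*\theta,[D,\partial D]\rangle\in\Z.
\]
When $p$ is constant with value $x$, this is the degree of $F\vert_D$ over $x$. The following properties come from naturality and excision.

\begin{enumerate}
  \item[(I1)] The index is zero if $F$ is free on $D$. It is unchanged by a homotopy of the pair $(p,F)$ during which $F$ stays free on $\partial D$.

  \item[(I2)] If $Z$ is a regular cell complex and $F$ is free on $Z_{n-1}$, then $e\mapsto\ind(F,e)$ is a cellular $n$-cocycle. Its value on an $n$-disc made up of cells is the index on that disc.

  \item[(I3)] The index is unchanged if $p$ and $F$ are both composed with an orientation-preserving embedding into $M$ of an open set containing $p(D)\cup F(D)$.
\end{enumerate}

\subsection{Extension over a prism}

For a $k$-disc $D$, put $J_D=(0\times D)\cup(I\times\partial D)$. This is a $k$-disc with boundary $1\times\partial D$, and it is a retract of $I\times D$.

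\begin{lemma}
  \label{local}
  For every $r\ge\mu$ there is $R\ge r$ with the following property. Let $D$ be a $k$-disc, let the reference map $p$ send $I\times D$ into a simplex $\sigma$, and let $g\colon J_D\to B_r(x_\sigma)$ be free on $1\times\partial D$.

  \begin{enumerate}
    \item If $k<n$, or if $k=n$ and $\ind(g,J_D)=0$, then $g$ extends to a map $G\colon I\times D\to B_R(x_\sigma)$ which is free on $1\times D$.

    \item If $k=n-1$ and $g$ is free on $J_D$, then $G$ can be chosen so that, in addition, $\ind(G,I\times D)$ is any prescribed integer.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose $R$ so that loops in any ball of radius $r+1$ contract in the concentric ball of radius $R$. If $M$ is compact, we also take $R$ larger than its diameter. Put $x=x_\sigma$, $U=B_r(x)$ and $V=B_R(x)$.

  We first make $p$ constant, in the manner of Fadell and Neuwirth \cite{FN}. Identify $(B_\mu(x),x)$ with $(\R^n,0)$. Take a compactly supported function $\chi\colon\R^n\to I$ which equals $1$ on $\sigma$ and satisfies $\operatorname{Lip}(\chi)\max_{y\in\sigma}|y|<1$. For $s\in I$ and $z\in I\times D$, the map
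  \[
    \psi_{s,z}(y)=y-s\chi(y)p(z)
  \]
  differs from the identity by a compactly supported contraction. Hence it extends by the identity to a homeomorphism of $M$ preserving $U$ and $V$, and both $\psi_{s,z}$ and its inverse depend continuously on $(s,z)$. Applying $\psi_{1,z}$ to the values at $z$ of all our maps preserves freeness, and it preserves indices by (I1). Since $\psi_{1,z}(p(z))=x$, we may assume that $p$ is constant with value $x$.

  (1) The discs $J_D$ and $1\times D$ are complementary hemispheres of $\partial(I\times D)$. So we have to deform $g$ in $V$, relative to $\partial J_D$, into $V-x$. For $k<n$, general position does this inside $U$. In particular, the pair $(U,U-x)$ is $(n-1)$-connected. For $k=n$, we must show that $[g]=0$ in $\pi_n(V,V-x)$.

  Let $n\ge 3$. By the relative Hurewicz theorem \cite[Theorem 4.37]{H}, the kernel of the degree map
  \[
    \pi_n(U,U-x)\to H_n(U,U-x)=\Z
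  \]
  is generated by the elements $\gamma\cdot\beta-\beta$ with $\gamma\in\pi_1(U-x)$ and $\beta\in\pi_n(U,U-x)$. Each such $\gamma$ contracts in $V$, and hence in $V-x$ by general position. Thus the kernel, which contains $[g]$, maps to zero in $\pi_n(V,V-x)$.

  Let $n=2$. It suffices to find an open set $W$ homeomorphic to $S^2$ or $\R^2$ with $U\subset W\subset V$, since the degree is then injective on $\pi_2(W,W-x)$. If $M\cong S^2$, take $W=M$. Otherwise $M\cong\R^2$. Choose a compact connected subsurface of $B_{r+1}(x)$ containing $U$, and let $W$ be the open disc enclosed by its outer boundary curve. This curve winds once around each point of $W$ and contracts in $V$, so $W\subset V$.

  (2) Since $n\ge 2$, there is a map $G_0\colon(I\times D,\partial(I\times D))\to(U,U-x)$ of the prescribed degree. As $J_D$ is contractible and $U-x$ is path-connected, $G_0\vert_{J_D}$ is homotopic to $g$ in $U-x$. Extend this homotopy over $\partial(I\times D)$ with values in $U-x$, and then over $I\times D$ with values in $U$. It ends at the required map $G$.
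\end{proof}


\section{Maps of finite type}\label{finite section}

In this section, we introduce a class of maps for which Lemma \ref{local} can be applied on all cells at once. Let $X=I^j\times M$ for some $j\ge 0$, with the product cell structure and with the projection $p\colon X\to M$ as reference map. Note that $I\times X$ has the same form. Order the vertices of $M$. Then each cell $e$ of $X$ has a canonical affine parametrization $\phi_e$ by one of finitely many model polytopes $I^a\times\Delta^b$, compatibly with faces.

\subsection{Approximation}

\begin{definition}
  Let $Y\subset X$ be a subcomplex. A continuous map $F\colon Y\to M$ is \emph{of finite type} if $d(F,p)<\infty$ and the set of functions
  \[
    \Phi(F)=\{\lambda_v\circ F\circ\phi_e\mid v\text{ a vertex of }M,\ e\text{ a cell of }Y\}
  \]
  on the model polytopes is finite.
\end{definition}

For example, $p$ is of finite type. If $F$ is of finite type, then so are its restrictions to subcomplexes and the stationary homotopy at $F$.

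\begin{lemma}
  \label{automatic}
  A map $F\colon X\to M$ of finite type is uniformly continuous. If it is free on a subcomplex, then it is strongly free there.
\end{lemma}

\begin{proof}
  The finitely many functions in $\Phi(F)$ share a modulus of continuity, so the first claim follows from (T2) and (T3). For each cell $e$, the function $z\mapsto\rho(F\phi_e(z),p\phi_e(z))$ is the maximum of some of the finitely many functions $|\varphi-\varphi'|$ with $\varphi\in\Phi(F)$ and $\varphi'\in\Phi(p)$. Hence only finitely many such maxima occur. Those without zeros have a common positive lower bound by compactness, and (T2) gives the second claim.
\end{proof}

\begin{lemma}
  \label{approximation}
  Let $F\colon X\to M$ be uniformly continuous with $d(F,p)<\infty$, and let $\epsilon>0$. There is a uniform homotopy $F_t$ from $F$ to a map of finite type such that $d(F_t,F)\le\epsilon$ for all $t$.
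\end{lemma}

\begin{proof}
  Let $M'$ be an iterated barycentric subdivision of $M$ of mesh $<\epsilon$. Each point has a barycentric coordinate $\ge\frac{1}{n+1}$ in $M'$, and these coordinates have a common Lipschitz constant. So the cover by open vertex stars of $M'$ has a positive Lebesgue number. By uniform continuity, $X$ has an iterated barycentric subdivision $X'$ each of whose vertex stars is mapped by $F$ into an open vertex star of $M'$. As usual, this yields a simplicial map $G\colon X'\to M'$ such that $F(z)$ and $G(z)$ lie in a common simplex of $M'$ for every $z$ \cite[\S 2.C]{H}.

  Each $\lambda_v\circ G$ is affine on the simplices of $X'$. Its values at the vertices lie in a fixed finite set, namely the set of values of the $\lambda_v$ at the vertices of $M'$. Hence $G$ is of finite type. The linear homotopy $F_t=(1-t)F+tG$ stays within $\epsilon$ of $F$, and it is uniformly continuous by Lemma \ref{automatic} and (T2).
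\end{proof}

\subsection{Extension}

Let $F\colon Y\to M$ be of finite type on a subcomplex $Y\subset X$, and let $R\ge d(F,p)+\mu$. For a cell $e$ of $X$, the ball $B_R(x_{p(e)})$ contains $p(e)$ and $F(e\cap Y)$. Let $N_e$ be the union of the $n$-simplices meeting this ball. We call two cells $e,e'$ of $X$ \emph{$R$-alike} if they have the same model and there is an orientation-preserving simplicial isomorphism $\alpha\colon N_e\to N_{e'}$ such that
\begin{equation}
  \label{alike}
  \alpha\circ p\circ\phi_e=p\circ\phi_{e'}\quad\text{and}\quad\alpha\circ F\circ\phi_e=F\circ\phi_{e'}.
\end{equation}
The second equation includes the equality of the domains $\phi_e^{-1}(Y)$ and $\phi_{e'}^{-1}(Y)$.

\begin{lemma}
  \label{pigeonhole}
  There are only finitely many classes of $R$-alike cells. In particular, if $Y=X$ and $F$ is free on $X_{n-1}$, then the indices of $F$ on the $n$-cells are bounded.
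\end{lemma}

\begin{proof}
  Number the vertices of $N_e$ as $v_1,\ldots,v_m$, where $m$ is bounded by (T1). Record the model of $e$, the oriented $n$-simplices of $N_e$ in terms of this numbering, and the functions $\lambda_{v_i}\circ p\circ\phi_e$ and $\lambda_{v_i}\circ F\circ\phi_e$ for $i=1,\ldots,m$. Each of these functions is defined on a union of faces of the model, and on each face it is given by a member of $\Phi(p)\cup\Phi(F)$. So there are finitely many possible records, and cells with the same record are $R$-alike. The last claim follows from (I3).
\end{proof}

\begin{proposition}
  \label{extension}
  Let $A\subset X$ be a subcomplex containing $X_{k-1}$, and let $E$ be the set of $k$-cells of $X$ not contained in $A$. Every map $H\colon(0\times X)\cup(I\times A)\to M$ of finite type extends over the prisms $I\times e$, $e\in E$, to a map of finite type. If $H$ is free on $1\times X_{k-1}$, then we can also arrange the following.

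  \begin{enumerate}
    \item If $k<n$, or if $k=n$ and $\ind(H,J_e)=0$ for all $e\in E$, then the extension is free on $1\times e$ for all $e\in E$.

    \item If $k=n-1$ and $H$ is free on $J_e$ for all $e\in E$, then, in addition, its index on $I\times e$ is any prescribed bounded function $E\to\Z$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Take $R$ from Lemma \ref{local} for $r=d(H,p)+\mu$. By Lemma \ref{pigeonhole}, the prisms fall into finitely many classes of cells of $I\times X$ that are $R$-alike with respect to $H$. In case (2), orient the prisms by their parametrizations and split the classes further according to the prescribed index. Their number remains finite.

  In each class choose one prism $P=I\times e$, and extend $H\vert_{J_e}$ to a map $G\colon P\to B_R(x_{p(e)})$. For this we use Lemma \ref{local} in cases (1) and (2), and a retraction $P\to J_e$ otherwise. On every other prism $P'$ of the class, use the copy
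  \[
    \alpha\circ G\circ\phi_P\circ\phi_{P'}^{-1},
  \]
  where $\alpha\colon N_P\to N_{P'}$ is as in \eqref{alike}. By \eqref{alike}, the copy agrees with $H$ wherever $H$ is already defined, and it is free on the top face if $G$ is. In case (2) it has the same index as $G$ by (I3). The resulting extension is at bounded distance from $p$, because the sets $N_{P'}$ have bounded diameter. Its nonzero coordinate functions on the prisms are those of the finitely many maps $G$, so it is of finite type.
\end{proof}

\begin{lemma}
  \label{general position}
  Let $F\colon X\to M$ be uniformly continuous with $d(F,p)<\infty$, and strongly free on a possibly empty subcomplex $A$. Then $F$ is uniformly homotopic, through maps that are free on $A$, to a map of finite type which is strongly free on $X_{n-1}$.
\end{lemma}

\begin{proof}
  By Lemma \ref{approximation} with small $\epsilon$, we may assume that $F$ is of finite type. Put $H(t,z)=F(z)$ on $(0\times X)\cup(I\times A)$. Extend $H$ over $I\times(A\cup X_k)$ for $k=0,1,\ldots,\dim X$ in turn by Proposition \ref{extension}, using (1) as long as $k<n$. We obtain a homotopy of finite type which is stationary on $A$ and ends at a map that is free on $X_{n-1}$. Lemma \ref{automatic} completes the proof.
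\end{proof}


\section{Uniform Lefschetz fixed-point theorem}\label{main section}

In this section, we show that the indices on the $n$-simplices define a uniform homotopy invariant, and we prove Theorems \ref{main} and \ref{KKT theorem}.

\subsection{$0$-th uniformly finite homology}

A uniformly finite $k$-chain \cite{BW} is a formal sum of $(k+1)$-tuples of points of $M$ with bounded integer coefficients, such that the tuples have bounded diameter and, for each $r$, the number of tuples meeting $B_r(x)$ is bounded independently of $x$. The group $H_0^\mathrm{uf}(M)$ is the quotient of the $0$-chains by the boundaries of $1$-chains, where $\partial(y,z)=z-y$. Below, cochains are simplicial with values in $\Z$, and $n$-simplices carry the orientation of $M$. A bounded $n$-cochain $c$ determines a class
\[
  [c]=\left[\sum_\sigma c(\sigma)x_\sigma\right]\in H_0^\mathrm{uf}(M).
\]

\begin{lemma}
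  \label{flow}
  We have $[c]=0$ if and only if $c=\delta a$ for a bounded $(n-1)$-cochain $a$.
\end{lemma}

\begin{proof}
  Orient each $(n-1)$-simplex $\tau$. It occurs positively in the boundary of one $n$-simplex $\tau^+$ and negatively in the boundary of another, $\tau^-$. If $c=\delta a$ with $a$ bounded, then $\sum_\sigma c(\sigma)x_\sigma=\partial\sum_\tau a(\tau)(x_{\tau^-},x_{\tau^+})$, so $[c]=0$.

  Conversely, let $\sum_\sigma c(\sigma)x_\sigma=\partial\sum_im_i(y_i,z_i)$, where $d(y_i,z_i)<r$ for all $i$. For each $y\in M$, choose an $n$-simplex $\sigma(y)$ containing $y$, and let $u_y$ be its indicator cochain. Then $c=\sum_im_i(u_{z_i}-u_{y_i})$. The $(n-2)$-skeleton does not separate the connected open set $B_r(y_i)$. Hence $\sigma(y_i)$ is joined to $\sigma(z_i)$ by a sequence of distinct $n$-simplices meeting $B_r(y_i)$ in which consecutive terms share an $(n-1)$-face. Assigning suitable signs $\pm1$ to these faces gives a cochain $a_i$ with $\delta a_i=u_{z_i}-u_{y_i}$. If $a_i(\tau)\ne 0$, then $y_i\in B_{r+\mu}(x_\tau)$, which for given $\tau$ happens for boundedly many $i$. Thus $a=\sum_im_ia_i$ is bounded, and $\delta a=c$.
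\end{proof}

\subsection{Uniform Lefschetz class}

We call a map $g\colon M\to M$ \emph{regular} if it is uniformly continuous, satisfies $d(g,1)<\infty$, and is strongly free on $M_{n-1}$. A regular map has an index cochain $c_g(\sigma)=\ind(g,\sigma)$. We orient prisms so that
\begin{equation}
  \label{prism}
  \partial(I\times\sigma)=1\times\sigma-0\times\sigma-I\times\partial\sigma.
\end{equation}

\begin{proposition}
  \label{invariance}
  Every uniformly continuous map $f\colon M\to M$ with $d(f,1)<\infty$ is uniformly homotopic to a regular map of finite type. If $g_0$ and $g_1$ are uniformly homotopic regular maps, then $c_{g_0}$ and $c_{g_1}$ are bounded and $[c_{g_0}]=[c_{g_1}]$.
\end{proposition}

\begin{proof}
  The first claim is Lemma \ref{general position} with $X=M$ and $A=\emptyset$. Let $F$ be a uniform homotopy from $g_0$ to $g_1$. The paths $F(-,x)$ share a modulus of continuity, so $d(F,p)<\infty$. Apply Lemma \ref{general position} with $X=I\times M$ and $A=\partial I\times M_{n-1}$, and let $G$ be the resulting map. By (I1), we have $c_{g_t}(\sigma)=\ind(G,t\times\sigma)$ for $t=0,1$. These two cochains and the $(n-1)$-cochain $b(\tau)=\ind(G,I\times\tau)$ are bounded by Lemma \ref{pigeonhole}. By (I2) and \eqref{prism}, $c_{g_1}-c_{g_0}=\delta b$, and Lemma \ref{flow} applies.
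\end{proof}

\begin{definition}
  \label{class}
  For a uniformly continuous map $f\colon M\to M$ with $d(f,1)<\infty$, we set $\mathscr{L}(f)=[c_g]\in H_0^\mathrm{uf}(M)$, where $g$ is any regular map uniformly homotopic to $f$.
\end{definition}

\begin{remark}
  \label{same class}
  This is the class $\mathfrak{o}_n\frown[M]$ of \cite[Definition 7.8]{KKT}, written out. There, too, $f$ is first deformed to a regular map $g$. The obstruction cochain assigns to $\sigma$ the class of the graph of $g\vert_\sigma$ in $\pi_n(M,M-x_0)\cong H_n(M,M-x_0)=\Z$, read in an orientation-preserving local trivialization of the bundle pair $(M\times M,M\times M-\Delta)\to M$. In such a trivialization $\theta$ is pulled back from the orientation class of the fiber, so this integer is $c_g(\sigma)$. The cap product with the sum of the oriented $n$-simplices places it at a vertex of $\sigma$, and moving it to $x_\sigma$ does not change the class. It is immaterial whether $1$-chains are formed from pairs of points or, as for the group $H_0^\mathrm{ub}(M)$ of \cite{KKT}, from equicontinuous families of paths: pass from pairs to minimal geodesics, and from paths to their endpoints.
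\end{remark}

\begin{theorem}
  \label{main late}
  Let $M$ be a uniformly simply-connected complete Riemannian $n$-manifold of bounded geometry, where $n\ge 2$. A uniformly continuous map $f\colon M\to M$ with $d(f,1)<\infty$ is uniformly homotopic to a strongly fixed-point-free uniformly continuous map if and only if $\mathscr{L}(f)=0$.
\end{theorem}

\begin{proof}
  A strongly fixed-point-free map $g$ that is uniformly homotopic to $f$ is regular, and $c_g=0$ by (I1). So $\mathscr{L}(f)=0$ if there is such a map.

  Suppose that $\mathscr{L}(f)=0$. By Proposition \ref{invariance}, we may assume that $f$ is regular and of finite type. By Lemma \ref{flow}, $c_f=\delta a$ for a bounded cochain $a$. Put $H(t,x)=f(x)$ on $(0\times M)\cup(I\times M_{n-2})$. This map is free on $J_\tau$ for every $(n-1)$-simplex $\tau$. By Proposition \ref{extension} (2), it extends over $I\times M_{n-1}$ to a map $H$ of finite type which is free on $1\times M_{n-1}$ and satisfies $\ind(H,I\times\tau)=-a(\tau)$ for all $\tau$. For an $n$-simplex $\sigma$, the oriented disc $J_\sigma$ is $0\times\sigma+I\times\partial\sigma$, so (I2) gives
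  \[
    \ind(H,J_\sigma)=c_f(\sigma)-a(\partial\sigma)=0.
  \]
  By Proposition \ref{extension} (1), $H$ extends to a map $I\times M\to M$ of finite type which is free on $1\times M$. By Lemma \ref{automatic}, this is a uniform homotopy from $f$ to a strongly fixed-point-free map.
\end{proof}

\subsection{Uniform manifolds}\label{uniform section}

Theorem \ref{KKT theorem} follows from Theorem \ref{main late} and the next lemma.

\begin{lemma}
  \label{uniform}
  If $M$ is uniform and simply-connected, then it is uniformly simply-connected.
\end{lemma}

\begin{proof}
  Fix $x_0\in M$, and put $h_x=h_{x,x_0}$. The maps $h_x^{\pm1}$ share a modulus of continuity. By subdividing geodesics, we get a function $\omega$ such that each of them sends points at distance $<r$ to points at distance $<\omega(r)$. Given $r$, choose a finite connected subcomplex $L$ containing $B_{\omega(r)}(x_0)$. Since $\pi_1(L)$ is finitely generated and $M$ is simply-connected, all loops in $L$ contract in a single ball $B_s(x_0)\supset L$. Now if $\gamma$ is a loop in $B_r(x)$, then $h_x\circ\gamma$ lies in $L$. Hence $\gamma$ contracts in $h_x^{-1}(B_s(x_0))\subset B_{\omega(s)}(x)$.
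\end{proof}

\begin{remark}
  \label{reading}
  The inverses $h_{x,y}^{-1}$ are not mentioned in \cite[Definition 7.1]{KKT}. However, $\mathscr{L}(f)$ is defined there by means of local trivializations of $(M\times M,M\times M-\Delta)\to M$ which, together with their inverses, are uniformly equicontinuous \cite[Definition 6.1]{KKT}. Their restrictions to the fibers are homeomorphisms $h_x\colon(M,x)\to(M,x_0)$ with exactly the property used above. So Theorem \ref{main late} covers every manifold to which that definition applies.
\end{remark}

\begin{example}
  \label{not uniform}
  Let $M=\R^4\#\mathbb{C}P^2$, with a metric that is Euclidean outside a compact set. For given $r$, the balls $B_r(x)$ that are not Euclidean all lie in one compact simply-connected submanifold. Hence $M$ is uniformly simply-connected, and Theorem \ref{main late} applies. But $M$ is not uniform. Otherwise, for fixed $x_0$ and distant $y$, the homeomorphism $h_{x_0,y}$ would carry the homologically nontrivial sphere $\mathbb{C}P^1$ into a Euclidean ball.
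\end{example}


\end{document}
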